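\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cM}{{\mathcal{M}}}
\newcommand{\cG}{{\mathcal{G}}}
\newcommand{\cT}{{\mathcal{T}}}
\newcommand{\Ric}{{\rm Ric}}

\begin{document}

\title[Generic invertibility]{Generic invertibility of the conformal
Laplacian: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Gover, Hassannezhad, Jakobson and
Levitin that the conformal Laplacian of a generic metric has trivial kernel.
The proof uses neither nodal sets nor unique continuation, and it applies to
$-\Delta_g+cR_g$ for every $c\neq0$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

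In \cite{GHJL}, Gover, Hassannezhad, Jakobson and Levitin answered a question
arising from \cite{CGJP} by showing that the conformal Laplacian
$$
Y_g=-\Delta_g+c_nR_g,\qquad c_n=\frac{n-2}{4(n-1)},
$$
is invertible for a generic metric $g$ on a closed manifold of dimension
$n\geq3$. Our sign convention is $-\Delta_g\geq0$, and $R_g$ is the scalar
curvature. The purpose of this note is to prove their theorem by elementary
means.

\begin{theorem}\label{thm:main}
Let $M$ be a closed manifold of dimension $n\geq3$, and let $c\neq0$ be a real
number. The smooth metrics $g$ for which $P_g:=-\Delta_g+cR_g$ has trivial
kernel form an open and dense set in the $C^\infty$ topology. In particular,
this holds for $P_g=Y_g$.
\end{theorem}

The proof in \cite{GHJL} passes to a metric of constant negative scalar
curvature and differentiates analytic branches of eigenvalues, using the
variation formulas for $\Delta_g$ and $R_g$. If all the derivatives vanish,
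then a null function is critical along its whole nodal set, and this is ruled
out by theorems on the Hausdorff measure of singular sets of solutions. An
induction on the multiplicity completes the argument.

Of these ingredients we keep only analyticity, in the form of one finite
determinant. It shows that density follows from the existence of a
\emph{single} metric with trivial kernel. In looking for that metric we are
free to make perturbations that are not small in $C^2$. Now a kernel is easily
removed by adding a potential $-cf^2$ to the operator, and a ripple in the
metric of amplitude $f/k$ and frequency $k$ produces exactly this potential as
$k\to\infty$. This removes the whole kernel at once, and requires no
information about the zeros of its elements.

\begin{remark}
The argument makes no case distinctions. It covers the value $c=1/2$, which is
excluded in \cite[Remark 1.2]{GHJL}. It also applies at scalar-flat metrics,
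where there is no nodal set to work with. These include the Ricci-flat
metrics, where the first variation of the zero eigenvalue vanishes in every
direction.
\end{remark}

Both of our tools have a history. The reduction to one metric is the analytic
Fredholm argument \cite[Theorem VI.14]{RS}; its use along segments of metrics
is familiar for the Dirac operator, see \cite{Maier,DG}. That $C^0$-small
perturbations can lower the scalar curvature by an almost prescribed amount is
a theorem of Lohkamp \cite{Lo}. Our ripple is the leading term of the
two-scale corrugation with which Aliouane, Rifford and Theilli\`ere \cite{ART}
reproved that theorem; see also \cite{Wan}. We do not use these results: weak
convergence of the curvature is enough for us, and it takes a few lines to
verify. The contribution of this note is to combine the two tools into a proof
of Theorem \ref{thm:main}.

A version of the theorem for manifolds with boundary appears in \cite{CJKS}.
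Chen, Kao and Lien \cite{CKL} recently determined the generic kernel of the
critical GJMS and Branson--Gover operators. They too exploit the quadratic
effect of transverse trace-free oscillations, by computing the principal
symbol of a second variation.

Section \ref{sec:space} fixes notation and proves openness. Section
\ref{sec:segments} reduces density to the existence of one metric, which is
constructed in Section \ref{sec:nullspace}.

\section{Metrics and conformal structures}\label{sec:space}

Fix $M$ and $c$ as in Theorem \ref{thm:main}. We do not assume that $M$ is
connected or orientable. All functions are real-valued.

\begin{definition}
Let $\cM$ be the space of smooth Riemannian metrics on $M$ with the $C^\infty$
topology, and let $\cG=\{g\in\cM:\ker P_g=0\}$.
\end{definition}

We use the following textbook facts. The Sobolev spaces $L^2$, $H^1$, $H^2$ of
$M$ do not depend on the metric, up to equivalence of norms, and the inclusion
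$H^1\subset L^2$ is compact. For smooth $W$, the operator
$-\Delta_g+W:H^2\to L^2$ is symmetric with respect to $dV_g$. Its kernel is
finite-dimensional, consists of smooth functions and contains every weak $H^1$
solution, and its range is the orthogonal complement of its kernel.

Thus $g\in\cG$ if and only if $P_g:H^2\to L^2$ is invertible. This operator
depends continuously, in norm, on $g$ in the $C^2$ topology. Hence
\emph{$\cG$ is open}.

In \cite{GHJL} genericity is also expressed in terms of the Teichm\"uller
space of conformal structures $\cT(M)$. This is the topological quotient of
$\cM$ by conformal rescalings and by diffeomorphisms isotopic to the identity.

\begin{cor}\label{cor:teich}
The classes of metrics with $\ker Y_g=0$ form an open and dense subset of
$\cT(M)$.
\end{cor}

We prove this together with Theorem \ref{thm:main} at the end of Section
\ref{sec:nullspace}.

\section{Segments of metrics}\label{sec:segments}

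\begin{prop}\label{prop:segment}
Let $g\in\cM$ and $g_*\in\cG$. Then $g(t)=(1-t)g+tg_*$ belongs to $\cG$ for
all but finitely many $t\in[0,1]$.
\end{prop}

\noindent{\bf Proof of Proposition \ref{prop:segment}.}
Write $P_t=P_{g(t)}$ and $Z=\{t\in[0,1]:\ker P_t\neq0\}$. In local
coordinates, the coefficients of $P_t$ are polynomials in $t$ divided by
powers of $\det g(t)>0$. So $P_t:H^2\to L^2$ is real-analytic in $t$.

Fix $\tau\in[0,1]$, and let $\Pi$ be the $L^2(dV_{g(\tau)})$-orthogonal
projection onto $E=\ker P_\tau$. The operator $P_t+\Pi$ is invertible at
$t=\tau$, so it has an analytic inverse for $t$ near $\tau$. For such $t$,
$$
P_t=K_t\,(P_t+\Pi),\qquad\text{where } K_t=I-\Pi(P_t+\Pi)^{-1}.
$$
Since $\ker K_t\subset E$ and $K_tE\subset E$, we have $t\in Z$ exactly when
the analytic function $\det(K_t|_E)$ vanishes. (If $E=0$, this determinant is
$1$.)

It follows that if $\tau$ is an accumulation point of $Z$, then $Z$ contains a
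neighbourhood of $\tau$ in $[0,1]$. The set of accumulation points is
therefore open as well as closed in $[0,1]$. It does not contain $1$, because
$\cG$ is open. Hence it is empty, and $Z$ is finite.
\qed

\section{Nullspace of $P_g$}\label{sec:nullspace}

It remains to find one metric $g_*$.

\begin{prop}\label{prop:one}
The set $\cG$ is not empty.
\end{prop}

We first recall a formula for the scalar curvature. Near any point there are
Gaussian coordinates $(r,y^1,\dots,y^{n-1})$, where $r$ is the signed distance
to a small hypersurface through the point. In these coordinates
$g=dr^2+\gamma$, with $\gamma=\sum\gamma_{ab}(r,y)\,dy^ady^b$. The level sets
of $r$ have second fundamental form and mean curvature
$$
A=\tfrac12\partial_r\gamma,\qquad H=\partial_r\log\sqrt{\det\gamma}.
$$
Let $R_\gamma$ be their intrinsic scalar curvature. The traced Gauss equation
$R_g=R_\gamma+2\Ric(\partial_r,\partial_r)-H^2+|A|_\gamma^2$ and the traced
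Riccati equation $\Ric(\partial_r,\partial_r)=-\partial_rH-|A|_\gamma^2$ give
\begin{equation}\label{eq:scal}
R_g=R_\gamma-2\partial_rH-H^2-|A|_\gamma^2 .
\end{equation}

\noindent{\bf Proof of Proposition \ref{prop:one}.}
Start with any metric $g$. We may assume that $E=\ker P_g$ is not zero. All
integrals are taken over $M$ with respect to $dV_g$.

\smallskip
\noindent\emph{Step 1: a potential that removes the kernel.}
Point evaluations span the finite-dimensional dual space $E^*$. So there are
distinct points $p_1,\dots,p_m$ such that no nonzero element of $E$ vanishes
at all of them. Let $U$ be a union of disjoint Gaussian charts around these
points, and choose $\chi\in C_c^\infty(U)$ with $\chi(p_j)=1$ for all $j$.

We claim that $P_g-cs\chi^2$ has trivial kernel for some $s>0$. If not, choose
for each $s>0$ a function $u_s\not\equiv0$ with $P_gu_s=cs\chi^2u_s$. Then
$\chi u_s\not\equiv0$, since otherwise $u_s$ would lie in $E$ and vanish at
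every $p_j$. The symmetry of $P_g$ gives
$$
c(s-s')\int(\chi u_s)(\chi u_{s'})=0 .
$$
As $c\neq0$, the functions $\chi u_s$ form an uncountable orthogonal family of
nonzero vectors in the separable space $L^2$, which is impossible. This proves
the claim. For such an $s$, the function $f=\sqrt{s}\,\chi\in C_c^\infty(U)$
satisfies
\begin{equation}\label{eq:potential}
\ker(P_g-cf^2)=0 .
\end{equation}

\smallskip
\noindent\emph{Step 2: a ripple that produces the potential.}
In each chart of $U$, apply the Gram--Schmidt process to
$dy^1,\dots,dy^{n-1}$ to write $\gamma=\theta_1^2+\dots+\theta_{n-1}^2$. There
are at least two terms, because $n\geq3$. For $k=1,2,\dots$ put
$$
\phi_k=\frac{f\sin kr}{k},\qquad
\gamma_k=e^{2\phi_k}\theta_1^2+e^{-2\phi_k}\theta_2^2
+\sum_{a\geq3}\theta_a^2,\qquad
g_k=dr^2+\gamma_k ,
$$
and let $g_k=g$ outside $U$. These are smooth metrics on $M$, equal to $g$ off
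the support of $f$, and $g_k\to g$ uniformly. We compare the terms of
\eqref{eq:scal} for $g_k$ and for $g$. All error terms are uniform.
\begin{itemize}
\item We have $\det\gamma_k=\det\gamma$. Hence $H$ is unchanged, and
$dV_{g_k}=dV_g$.
\item The function $\phi_k$ and its first two derivatives in $y$ are $O(1/k)$.
Intrinsic curvature involves no derivatives in $r$, so
$R_{\gamma_k}=R_\gamma+O(1/k)$.
\item We have $\partial_r\phi_k=f\cos kr+O(1/k)$. Hence
$A_k=\frac12\partial_r\gamma_k$ equals $A+f\cos(kr)B+O(1/k)$, where
$B=\theta_1^2-\theta_2^2$. Since $|B|_\gamma^2=2$,
$$
|A_k|_{\gamma_k}^2=|A|_\gamma^2+2f\langle A,B\rangle_\gamma\cos kr
+2f^2\cos^2kr+O(1/k).
$$
\end{itemize}
Substituting in \eqref{eq:scal}, we obtain
$$
R_{g_k}=R_g-f^2-f^2\cos2kr-2f\langle A,B\rangle_\gamma\cos kr+O(1/k).
$$
So the functions $R_{g_k}$ are uniformly bounded, and by the Riemann--Lebesgue
lemma
\begin{equation}\label{eq:weak}
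R_{g_k}\rightharpoonup R_g-f^2\qquad\text{weakly in }L^2 .
\end{equation}

\smallskip
\noindent\emph{Step 3: some $g_k$ belongs to $\cG$.}
Suppose not, and choose $u_k\in\ker P_{g_k}$ with $\int u_k^2=1$. Since
$dV_{g_k}=dV_g$,
\begin{equation}\label{eq:null}
\int\big(\langle du_k,dv\rangle_{g_k}+cR_{g_k}u_kv\big)=0
\qquad\text{for all }v\in C^\infty(M).
\end{equation}
Take $v=u_k$. As $R_{g_k}$ is uniformly bounded and $g_k\to g$ uniformly, we
see that $(u_k)$ is bounded in $H^1$. Along a subsequence, $u_k\to u$ weakly
in $H^1$ and strongly in $L^2$. In particular $\int u^2=1$.

Now fix $v$ in \eqref{eq:null}. Each term pairs a weakly convergent sequence
in $L^2$ with a strongly convergent one: $du_k$ with $g_k^{-1}dv$, and
$R_{g_k}$ with $u_kv$. We may therefore pass to the limit, and
\eqref{eq:weak} gives
$$
\int\big(\langle du,dv\rangle_g+c(R_g-f^2)uv\big)=0 .
$$
Thus $u$ is a nonzero element of $\ker(P_g-cf^2)$, contrary to
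\eqref{eq:potential}.
\qed

\medskip
\noindent{\bf Proof of Theorem \ref{thm:main} and Corollary \ref{cor:teich}.}
We saw in Section \ref{sec:space} that $\cG$ is open. Proposition
\ref{prop:one} provides a metric $g_*\in\cG$. For any $g\in\cM$, Proposition
\ref{prop:segment} shows that $g+t(g_*-g)\in\cG$ for all sufficiently small
$t>0$. These metrics tend to $g$ in $C^\infty$ as $t\to0$, so $\cG$ is dense.
This proves the theorem.

Now let $c=c_n$. The set $\cG$ is invariant under diffeomorphisms. It is also
invariant under conformal rescalings, by the covariance law
$$
Y_{w^{4/(n-2)}g}\,u=w^{-(n+2)/(n-2)}\,Y_g(wu),\qquad w>0 .
$$
So $\cG$ is the full preimage of its image in $\cT(M)$, and that image is
open. It is dense because the projection $\cM\to\cT(M)$ is continuous and
onto.
\qed

\end{document}
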